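\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{notations}{Notations and conventions}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\At}{\operatorname{At}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
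\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frakm}{\mathfrak{m}}

\title{Hodge loci and algebraic deformations of Fourier--Mukai transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a derived equivalence between non-uniruled smooth projective varieties extends, up to a twist, along an algebraic deformation of one side if and only if the Chern character of the image of a point remains Hodge. We also show that such a theorem cannot reach all fibers. There are derived-equivalent Calabi--Yau manifolds such that some smooth projective deformation of the first is derived-equivalent to no smooth projective deformation of the second.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_0$ and $X'_0$ be smooth projective complex varieties related by an equivalence
\[
\Phi_0 \colon D^b(X'_0)\to D^b(X_0)
\]
with kernel $\cP_0$. Let $X_S\to S$ be a smooth projective morphism with fiber $X_0$ over a point $s$, where $S$ is any scheme of finite type over $\bC$. We say that $\Phi_0$ \emph{extends along} $X_S$ if, after replacing $S$ by an \'etale neighborhood of $s$, there exist
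\begin{itemize}
\item a smooth proper algebraic space $X'_S$ over $S$ with fiber $X'_0$ over $s$,
\item a $\bG_m$-gerbe $\alpha$ on $X'_S$, trivialized over $X'_0$, and
\item a twisted perfect complex on $X_S\times_SX'_S$ restricting to $\cP_0$, which defines an equivalence $\perf(X'_S,\alpha)\to\perf(X_S)$ and does so after every base change.
\end{itemize}
The extension is \emph{untwisted} if the trivialization of $\alpha$ extends to $X'_S$. A class in $\bigoplus H^{2p}(X_0,\bQ)$ \emph{remains Hodge} if its horizontal lift lies in $\bigoplus F^pH^{2p}_{\mathrm{dR}}(X_A/A)$ for every artinian quotient $A$ of $\cO_{S,s}$. For reduced $S$, this means that its parallel transports to nearby fibers are Hodge classes.

Morimura \cite[Theorem 1.1]{Mor} proved that an equivalence between Calabi--Yau manifolds of dimension at least three extends to smooth projective versal deformations, hence to their general fibers. We replace the Calabi--Yau hypothesis by a necessary and sufficient condition, valid in every dimension and for every nonnegative Kodaira dimension.

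\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
Assume that $X'_0$ is not uniruled, or that $H^0(\wedge^2\cT_{X'_0})=0$. Fix a point $y$ and an ample line bundle $L$ on $X'_0$.
\begin{enumerate}
\item $\Phi_0$ extends along $X_S$ if and only if $\ch\Phi_0(\cO_y)$ remains Hodge.
\item $\Phi_0$ has an untwisted extension in which $X'_S$ is projective and polarized by an extension of $L$ if and only if $\ch\Phi_0(\cO_y)$, $\ch\Phi_0(\cO_{X'_0})$ and $\ch\Phi_0(L)$ remain Hodge.
\item If $H^2(\cO_{X'_0})=0$, an extension as in $(2)$ exists for every $X_S$. If $X_0$ satisfies the same assumptions as $X'_0$, then $\Def_{X_0}\cong\Def_{X'_0}$, and in any untwisted extension $X'_S$ is versal at $s$ if and only if $X_S$ is.
\end{enumerate}
\end{thm}

Morimura's theorem over $\bC$ is a special case of (3). The hypothesis on $X'_0$ cannot be omitted, since (1) fails for rational surfaces (Remark \ref{rmk:rational}). The twist is needed already for K3 surfaces, where a fine moduli space of sheaves can deform to one which is not fine.

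Both theorems are local on the base. One would like every smooth projective deformation of $X_0$ to have a partner among the deformations of $X'_0$, at least in the Calabi--Yau case. We disprove this.

\begin{thm}[Theorem \ref{thm:special}]\label{thm:B}
For every even $N\geq10$ there are derived-equivalent Calabi--Yau manifolds $X_0$ and $X'_0$ of dimension $N$, and a smooth projective family over a smooth connected variety with fibers $X_0$ and $X_1$, such that $X_1$ is not derived-equivalent to any smooth projective variety deformation equivalent to $X'_0$.
\end{thm}

This rules out every equivalence with every member of the deformation class, whether or not it is a limit of the given ones. We do not settle the same question in the remaining dimensions, in particular for threefolds. Nor do we decide whether derived equivalence specializes when both families are assumed to be smooth.

Deformations of Fourier--Mukai transforms were studied to first order in \cite{Tod}, and formally for complex tori in \cite{BBP} and for K3 surfaces in \cite{HMS}. By \cite{Tod}, a first order deformation of $X_0$ corresponds to a class in
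\[
H^2(\cO_{X'_0})\oplus H^1(\cT_{X'_0})\oplus H^0(\wedge^2\cT_{X'_0}),
\]
whose last component is noncommutative. The strongest general result known to us assumes that this summand vanishes on both sides. In that case Kurama \cite{Kur}, extending work of Moore and of Kurama--Perry, identifies the functors of twisted infinitesimal deformations in any characteristic. See also \cite{LZ} for Kuznetsov components of hypersurfaces. The semiregularity theorem \cite{BF,Pri,Per} has been used to deform a kernel when both families are given in advance, for instance in \cite{Bai}. Theorem \ref{thm:A} allows nonzero bivector fields, constructs the second family, and makes it algebraic.

As in \cite{LO}, we look for $X'_S$ in the moduli space of complexes on $X_S$. The objects $\Phi_0(\cO_y)$ are usually not semiregular. However, their obstructions are the values of a single global bivector field, and semiregularity shows that it pairs to zero with all holomorphic two-forms. On a non-uniruled variety such a field vanishes, by an argument of Loray--Pereira--Touzet \cite{LPT} based on \cite{Dem}. We then find a proper open subspace of the moduli space, in the spirit of \cite{TV}.

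For Theorem \ref{thm:B} we use fourfolds fibered in Jacobians of genus two curves, as in \cite{Saw}, and the equivalence between degrees zero and one from \cite{Ari13,ADM}. A reducible curve leaves the first fourfold smooth and prevents the second from having a smooth projective limit. A Calabi--Yau degeneration with trivial monodromy and no smooth filling was found earlier in \cite{CvS}. To exclude all other partners we prove a generic derived Torelli theorem for certain free quotients, using \cite{NP}.

\begin{notations}
The ground field is $\bC$. A Calabi--Yau manifold is a smooth projective variety $X$ with $\omega_X\cong\cO_X$ and $H^i(\cO_X)=0$ for $0<i<\dim X$. Deformation equivalence is the relation generated by smooth projective families over connected bases. We put $n=\dim X'_0$ and $E_y=\Phi_0(\cO_y)$. We write $(R,\frakm)$ for the henselization of $\cO_{S,s}$, and $R_k=R/\frakm^{k+1}$.
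\end{notations}

\section{Semiregularity and bivector fields}
In this section we determine which obstructions for the objects $E_y$ are detected by Hodge theory.

\subsection{The semiregularity map}
For a perfect complex $E$ on a smooth projective variety $Z$, the semiregularity map of \cite{BF} is, up to signs,
\[
\sigma_E\colon\Ext^2(E,E)\to\bigoplus_qH^{q+2}(\Omega^q_Z),\qquad
\xi\mapsto\operatorname{tr}\bigl(\exp(\At E)\circ\xi\bigr),
\]
where $\At E$ is the Atiyah class.

\begin{thm}[Pridham \cite{Pri}]\label{thm:Pri}
Let $A$ be a local artinian $\bC$-algebra and $I$ an ideal with $\frakm_AI=0$. Let $Z_A$ be a smooth projective deformation of $Z$, and let $\tilde E$ be a deformation of $E$ over $A/I$. If the horizontal lift of $\ch_p(E)$ lies in $F^pH^{2p}_{\mathrm{dR}}(Z_A/A)$ for every $p$, then $\sigma_E$ annihilates the obstruction in $\Ext^2(E,E)\otimes I$ to lifting $\tilde E$ to $Z_A$.
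\end{thm}

In \cite{Pri} the vanishing is stated in $\mathbb H^{2p}(\Omega^{<p}_{Z_A/A})$. The group $H^{p+1}(\Omega^{p-1}_Z)\otimes I$ injects into this one, because the relative Hodge spectral sequence degenerates and its terms are free.

\begin{lem}\label{lem:sr}
\begin{enumerate}
\item For every line bundle $N$ on $X'_0$, the map $\sigma_{\Phi_0(N)}$ is injective.
\item Let $\xi\in\wedge^2T_yX'_0=\Ext^2(\cO_y,\cO_y)$. If $\sigma_{E_y}(\Phi_0(\xi))=0$, then $\beta(\xi)=0$ for all $\beta\in H^0(\Omega^2_{X'_0})$.
\end{enumerate}
\end{lem}
\begin{proof}
For $Z$ of dimension $n$, the Hochschild--Kostant--Rosenberg isomorphism gives
\[
\Ext^{n-2}_{Z\times Z}(\cO_\Delta,\Delta_*\omega_Z)\cong\bigoplus_q\Ext^{n-2-q}(\Omega^q_Z,\omega_Z)\cong\bigoplus_qH^{q+2}(\Omega^q_Z)^\vee.
\]
An element $\eta$ of the left side induces $\eta_E\colon E\to E\otimes\omega_Z[n-2]$. By \cite[Proposition 4.4]{Cal}, this is the composition of $\exp(\At E)$ with the components of $\eta$. Thus $\sigma_E(\xi)=0$ if and only if the Serre trace of $\eta_E\circ\xi$ vanishes for all $\eta$. This condition is invariant under Fourier--Mukai equivalences, so we may compute on $X'_0$.

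For a line bundle, the component $q=0$ of $\sigma$ is the identity of $H^2(\cO_{X'_0})$. This proves (1). For (2), take for $\eta$ the element $\beta\in\Hom(\Omega^{n-2},\omega)$. In local coordinates $\At\cO_y=\pm\sum\partial_i\otimes dz_i$. Hence $\eta_{\cO_y}\circ\xi\in\wedge^nT_y\otimes\omega_y=\bC$ equals $\pm\beta(\xi)$.
\end{proof}

\subsection{Bivector fields}
The argument for the next lemma comes from \cite[Section 5]{LPT}. We include it to obtain the form we need.

\begin{lem}\label{lem:biv}
Let $Z$ be a smooth projective variety which is not uniruled, and let $v\in H^0(\wedge^2\cT_Z)$ be nonzero. Then $\beta(v)\neq0$ for some $\beta\in H^0(\Omega^2_Z)$.
\end{lem}
\begin{proof}
Let $n=\dim Z$. By \cite{BDPP}, the bundle $\omega_Z$ has a singular metric such that $|\Omega|^2=e^{-\varphi}$ with $\varphi$ plurisubharmonic, for each local generator $\Omega$. The local forms $\theta=\iota_v\Omega$ define a section of $\Omega^{n-2}_Z\otimes\omega_Z^{-1}$. The proof of the Main Theorem of \cite{Dem} shows that such a section satisfies $\partial\theta+\partial\varphi\wedge\theta=0$. Therefore
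\[
\gamma=e^{\varphi}\,\Omega\wedge\bar\theta
\]
is a global $\bar\partial$-closed current of type $(n,n-2)$ with bounded coefficients.

Let $\kappa$ be a K\"ahler form. By the hard Lefschetz theorem, $\gamma$ is $\bar\partial$-cohomologous to $\beta\wedge\kappa^{n-2}$ for some $\beta\in H^0(\Omega^2_Z)$. Pair both with the $\bar\partial$-closed $(0,2)$-form $\iota_v\kappa^2$. Up to nonzero universal constants, we have pointwise
\[
\gamma\wedge\iota_v\kappa^2=e^\varphi\,\theta\wedge\bar\theta\wedge\kappa^2,
\qquad
\beta\wedge\kappa^{n-2}\wedge\iota_v\kappa^2=\beta(v)\,\kappa^n.
\]
The first form has nonzero integral since $\theta\neq0$. Hence so does the second.
\end{proof}

\section{Deformations of Fourier--Mukai partners}
We now construct the second family inside a moduli space of complexes, first to every finite order and then over $R$.

\subsection{Moduli of complexes}
Let $\cM$ be the stack of simple perfect complexes without negative self-extensions on the fibers of $X_R$ over $R$. By \cite[Theorem 4.2.1, Corollary 4.3.3]{Lie}, it is a $\bG_m$-gerbe over an algebraic space $M$ locally of finite type over $R$. The Isom spaces are of finite type, so $M$ is quasi-separated. Skyscraper sheaves form an open subspace of the moduli space of simple complexes on $X'_0$. Hence $y\mapsto E_y$ identifies $X'_0$ with an open subspace of the closed fiber of $M$; see \cite[Section 5]{LO}.

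For a local artinian $R$-algebra $A$ with residue field $\bC$, let $M'_A\subset M_A$ be the open subspace supported on $X'_0$. A morphism over $A$ with flat source is an isomorphism as soon as it is one on the closed fibers. It follows that
\begin{equation}\label{eq:unique}
X'_A\cong M'_A\quad\text{for every extension $X'_A$ of $\Phi_0$ along $X_A$.}
\end{equation}

\subsection{The obstruction bivector}
\begin{prop}\label{prop:smooth}
Assume either that $H^0(\wedge^2\cT_{X'_0})=0$, or that $X'_0$ is not uniruled and $\ch E_y$ remains Hodge. Then $M$ is smooth over $R$ at the points of $X'_0$.
\end{prop}
\begin{proof}
By the local criterion for flatness, it suffices to show by induction that $M'_k=M'_{R_k}$ is smooth over $R_k$. Assume this for $k$, and put $I=\frakm^{k+1}/\frakm^{k+2}$.

Let $p\colon X_0\times X'_0\to X'_0$ be the projection. The equivalence $\Phi_0\times\mathrm{id}$ is linear over the second factor and takes $\cO_\Delta$ to $\cP_0$. So the cohomology sheaves of $Rp_*R\mathcal Hom(\cP_0,\cP_0)$ are the bundles $\wedge^i\cT_{X'_0}$. Being locally free, they commute with base change, and their fibers are $\Ext^i(E_y,E_y)$.

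Let $U\subset X'_0$ be an affine open subset and $U_k\subset M'_k$ its thickening. Since $\cM\to M$ is smooth, $\cP_0|_{X_0\times U}$ lifts to a universal complex $\cP_{U_k}$. Two such lifts differ by a line bundle on $U_k$ trivial on $U$, so they are isomorphic. Choose a smooth lift $U_{k+1}$ of $U_k$ over $R_{k+1}$. It is also unique up to isomorphism. The obstruction \cite[Theorem 3.1.1]{Lie} to lifting $\cP_{U_k}$ over $U_{k+1}$ is a class
\[
o_U\in\Ext^2_{X_0\times U}(\cP_0,\cP_0)\otimes I=\Gamma(U,\wedge^2\cT_{X'_0})\otimes I.
\]
It is independent of the choices and compatible with shrinking $U$. These classes therefore glue to $o\in H^0(\wedge^2\cT_{X'_0})\otimes I$.

In the first case $o=0$. In the second, choose an $R_{k+1}$-point of $U_{k+1}$ through any $y\in U$. By functoriality, $o(y)$ is the obstruction to lifting the corresponding deformation of $E_y$ from $R_k$ to $R_{k+1}$. The class $\ch E_y$ does not depend on $y$, so Theorem \ref{thm:Pri} and Lemma \ref{lem:sr} give $\beta(o)=0$ for all $\beta\in H^0(\Omega^2_{X'_0})$. By Lemma \ref{lem:biv} we again have $o=0$.

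Thus $\cP_{U_k}$ lifts, and defines a morphism from $U_{k+1}$ to the open subspace of $M'_{k+1}$ supported on $U$. Its source is flat, so it is an isomorphism.
\end{proof}

\subsection{Algebraization}
The space $M$ need not be separated, and no ample line bundle on $X'_0$ need lift. The following lemma takes the place of Grothendieck's existence theorem.

\begin{lem}\label{lem:tube}
Let $U$ be a quasi-separated algebraic space of finite type over $R$ with proper closed fiber $U_0$. The set $W$ of points whose closure meets $U_0$ is open in $U$, and is universally closed over $R$.
\end{lem}
\begin{proof}
If $V\to U$ is proper and surjective, the corresponding subset of $V$ is the preimage of $W$. So the assertion for $V$ implies the one for $U$. By \cite[Tag 09YC]{SP}, the space $U$ has a finite cover by a scheme. We may thus assume that $U$ is an integral scheme.

Take a finite cover by nonempty affine open subsets $U_i$, with projective compactifications $P_i$ over $R$. Let $P$ be the product of the $P_i$ over $R$, and let $V\subset U\times_RP$ be the closure of the graph of $\bigcap U_i\to P$. Then $V\to U$ is proper and surjective. On the preimage of $U_i$ the two maps to $P_i$ agree, so this preimage is immersed in $P$. Hence $V$ maps by a local open immersion to the closure $\bar V\subset P$ of its image.

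The closed fiber $V_0$ is proper, so $V_0\to\bar V_0$ is finite \'etale. We use proper base change over the henselian ring $R$, first for finite \'etale covers and then for sections of \'etale sheaves \cite[Tags 0A48, 0A3S]{SP}. The cover extends to a finite \'etale cover $Z\to\bar V$, and the isomorphism $Z_0\cong V_0$ extends to a $\bar V$-morphism $Z\to V$. This morphism is \'etale, so its image is an open set containing $V_0$. Since $Z$ is proper over $R$, every point of the image specializes to $V_0$. The image is therefore the required subset of $V$, and it is universally closed.
\end{proof}

\begin{prop}\label{prop:alg}
If $M$ is smooth over $R$ at the points of $X'_0$, then $\Phi_0$ extends along $X_S$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:tube} to a quasi-compact open subspace of $M$ with closed fiber $X'_0$, and call the result $X'_R$. It is universally closed over $R$. Hence an open subset of $X'_R$ or of $X'_R\times_RX'_R$ containing the closed fiber is the whole space. In particular $X'_R$ is smooth.

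We show that $X'_R$ is separated. \'Etale locally on $X'_R\times_RX'_R$ we have two universal complexes $E$ and $E'$. At points of the closed fiber, $\Ext^{<0}(E,E')=0$ and $\dim\Hom(E,E')\leq1$. By semicontinuity this holds at all points. So the relative $R\Hom(E,E')$ is locally a complex of free modules
\[
K^0\xrightarrow{d}K^1\to\cdots
\]
with $K^0$ of rank at most one. Let $Z$ be the scheme-theoretic support of $\operatorname{coker}d^\vee$. It is a well-defined closed subspace, given by $d=0$ on the charts where $K^0\ne0$. The diagonal factors through $Z$. Over $Z$, a generator of $K^0$ gives a morphism $E\to E'$ which is nonzero at each point. On the closed fiber it is a nonzero map $E_y\to E_{y'}$, hence an isomorphism. By openness it is an isomorphism on all of $Z$. Thus $Z$ is the diagonal, and $X'_R$ is proper.

The gerbe $\cM|_{X'_R}$ carries a universal twisted complex $\cP_R$ extending $\cP_0$. Relative duality gives an adjoint kernel, with unit and counit morphisms compatible with base change. Their cones are twisted perfect complexes on spaces proper over $R$. They vanish on the closed fibers, so they are zero. All these data are of finite presentation and descend to an \'etale neighborhood of $s$.
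\end{proof}

\section{Proof of the main theorem}
It remains to remove the twist and to lift the polarization. Both follow from deforming the images of line bundles.

\begin{thm}\label{thm:main}
Assume that $X'_0$ is not uniruled, or that $H^0(\wedge^2\cT_{X'_0})=0$. Then assertions $(1)$, $(2)$ and $(3)$ of Theorem \ref{thm:A} hold.
\end{thm}
\begin{proof}
(1) Sufficiency follows from Propositions \ref{prop:smooth} and \ref{prop:alg}. Conversely, given an extension, choose an $R$-point of $X'_R$ through $y$. The gerbe is trivial on it, so $E_y$ extends to a perfect complex on $X_R$. Its Chern character is horizontal and lies in the Hodge filtration.

(2) Necessity follows in the same way. For sufficiency, let $\Phi_R$ be the twisted equivalence given by (1), and let $N$ be $\cO_{X'_0}$ or $L$. By Theorem \ref{thm:Pri} and Lemma \ref{lem:sr}, the stack $\cM$ is smooth over $R$ at $\Phi_0(N)$. As $R$ is henselian, $\Phi_0(N)$ extends to a perfect complex on $X_R$. Its preimage under $\Phi_R$ is a twisted perfect complex restricting to $N$, hence a twisted line bundle. The case $N=\cO_{X'_0}$ trivializes $\alpha$. The case $N=L$ then gives a line bundle extending $L$, which is relatively ample.

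(3) We have $H^0(\Omega^2_{X'_0})=0$, so $H^0(\wedge^2\cT_{X'_0})=0$ by assumption or by Lemma \ref{lem:biv}. Moreover $\Ext^2(\Phi_0(N),\Phi_0(N))=H^2(\cO_{X'_0})=0$. Hence the arguments above need no Hodge condition.

Suppose that the same assumptions hold for $X_0$. Then all infinitesimal deformations on either side are projective, and $X_A\mapsto M'_A$ is a natural transformation $\Def_{X_0}\to\Def_{X'_0}$. By \eqref{eq:unique}, the transformation attached to $\Phi_0^{-1}$ is its inverse, and it takes the formal family of $X_S$ to that of $X'_S$. This gives the assertion on versality.
\end{proof}

\begin{rmk}\label{rmk:rational}
Let $X_0=X'_0$ be the blow-up of $\bP^2$ at the base points of a general pencil of cubics. Let $\Phi_0$ be the fiberwise Fourier--Mukai transform, and let $X_S$ be obtained by moving the nine points. Every class remains Hodge. Suppose that $\Phi_0$ extends. Then on a general fiber the images of all points are sheaves of rank zero with first Chern class $-K$. They are all supported on the unique anticanonical curve. A skyscraper sheaf off this curve is orthogonal to all of them, which is impossible for an equivalence.
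\end{rmk}

\section{A special fiber without a partner}
We first construct two families of derived-equivalent fourfolds, only one of which has a smooth projective limit at a certain point. We then pass to free quotients of their products with K3 surfaces, whose derived equivalences can be controlled.

\subsection{Two Jacobian fourfolds}
Let $B=\{u_1^2+u_2^2+u_3^2+u_4^2=0\}\subset\bP^3$, so that $B\cong\bP^1\times\bP^1$ and $\omega_B=\cO_B(-2)$. Put
\[
F=H^0\bigl(\bP^1\times B,\cO(6)\boxtimes\cO_B(2)\bigr),\qquad\dim F=63.
\]
A form $f\in F$ gives a binary sextic $f_b$, up to scale, for each $b\in B$. We assume that no $f_b$ is zero. The double cover $V_f=\{w^2=f\}$ of $\bP^1\times B$ is a flat family $p\colon V_f\to B$ of reduced curves of arithmetic genus two with planar singularities. The fiber over $b$ is integral unless $f_b$ is a square.

For $d=0,1$, let $J^d_f\to B$ be the projective relative moduli space of torsion-free sheaves with $\chi=d-1$ and rank one on each component, semistable with respect to $\cO_{\bP^1}(1)$. We call $f$ \emph{good} if no $f_b$ is a square and $V_f$, $J^0_f$, $J^1_f$ are smooth.

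Let $D\subset F$ be the subspace of \emph{diagonal} forms $f=\sum a_i(x)u_i^2$. These are the forms invariant under the sign changes $\tau_i\colon u_i\mapsto-u_i$, and invariance under $\tau_1,\tau_2,\tau_3$ suffices. For $f\in D$, the $\tau_i$ act on $V_f$ fixing $w$, and hence act on $J^d_f$.

We use the following facts about a compactified Jacobian $J$ of an integral curve $C$ with planar singularities. It is an integral local complete intersection and varies flatly with $C$ \cite{AIK}. Its dualizing sheaf is trivial, and $H^*(\cO_J)=\wedge^*H^1(\cO_J)$ \cite{Ari11}. The Abel map $c\mapsto I_c^\vee$ is an embedding and induces $H^1(\cO_J)\cong H^1(\cO_C)$ \cite{EGK}.

\begin{lem}\label{lem:CY}
Good forms are open and dense in $F$ and in $D$. For good $f$, the varieties $J^0_f$ and $J^1_f$ are Calabi--Yau fourfolds, and $J^1_f$ is simply connected. They are derived-equivalent, by a kernel which exists in families and is linearized for $\langle\tau_1,\dots,\tau_4\rangle$ when $f\in D$. Each $\tau_i$ acts by $-1$ on both volume forms.
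\end{lem}
\begin{proof}
The family of curves over the space of nonsquare sextics is versal for the singularities of each fiber. So its relative compactified Jacobians have smooth total spaces \cite[Section B]{FGS}. For each $b$, evaluation $f\mapsto f_b$ is surjective on $D$. Since squares have codimension three, a dimension count and generic smoothness give the first assertion.

Let $\pi\colon J^1_f\to B$ be the projection. The facts above give
\begin{equation}\label{eq:R}
R^1\pi_*\cO=R^1p_*\cO=\cO_B(-1)^{\oplus2},\qquad R^2\pi_*\cO=\cO_B(-2),
\end{equation}
and by duality $\omega_\pi=\pi^*\cO_B(2)$. Thus $J^1_f$ is Calabi--Yau. Each $\tau_i$ acts by $-1$ on $H^4(\cO)=H^2(\cO_B(-2))=H^3(\cO_{\bP^3}(-4))$. The Abel map is surjective on the fundamental groups of smooth fibers, so $\pi_1(V_f)\to\pi_1(J^1_f)$ is surjective. But $V_f$ is a conic bundle over $\bP^1\times\bP^1$, hence simply connected.

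The kernel is that of \cite[Proposition 2.1]{ADM}. Since $\chi=-1$, a trivialization of $\det R\Gamma(E)$ rigidifies $E\in J^0_f$, so there is a canonical universal sheaf on $V_f\times_BJ^0_f$. On the locus of pairs $(E,E')\in J^0_f\times_BJ^1_f$ with $E$ or $E'$ invertible, consider
\[
\det R\Gamma(E\otimes E')^{-1}\otimes\det R\Gamma(E)\otimes\det R\Gamma(E')\otimes\det R\Gamma(\cO_C)^{-1}.
\]
Scalar automorphisms of $E'$ act trivially because $\deg E=0$. So this is an untwisted line bundle. \'Etale locally on $B$, and up to line bundles from the factors, its direct image on $J^0_f\times_BJ^1_f$ is Arinkin's Poincar\'e sheaf. It therefore defines an equivalence by \cite[Theorem C]{Ari13}. The construction is canonical, which gives the assertions on families and linearization.

It follows that $J^0_f$ has trivial canonical bundle. The rational map $J^1_f\dashrightarrow J^0_f$ given by $E\mapsto E^{\otimes2}\otimes\omega_C^{-1}$ is dominant and equivariant. Pulling back holomorphic forms proves the remaining assertions on $J^0_f$.
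\end{proof}

\subsection{Deformations and cohomology}
Let $f$ be good. Denote by $\Theta\cong V_f$ the image of the Abel map in $J^1_f$, and by $H_1,H_2$ the pullbacks of the rulings of $B$. The divisor $\Theta$ is ample over $B$. Writing line bundles on $V_f$ as pullbacks from $\bP^1\times\bP^1\times\bP^1$, adjunction gives
\begin{equation}\label{eq:theta}
\cO(\Theta)|_\Theta=\omega_{V_f}=\cO(1,-1,-1).
\end{equation}

\begin{lem}\label{lem:Pic}
The classes $\Theta,H_1,H_2$ form a basis of $H^2(J^1_f,\bQ)$.
\end{lem}
\begin{proof}
They are independent by \eqref{eq:theta}, and $H^2$ is spanned by divisors. By deformation invariance we may assume that some fiber of $p$ is a very general curve of genus two. Then the geometric generic fiber of $\pi$ has Picard number one. So for each divisor $N$, some $N-c\Theta$ with $c\in\bQ$ is numerically trivial on the generic fiber.

The Lefschetz theorem for double covers gives $b_2(V_f)=3$, so the Picard group of the generic fiber of $p$ has rank one. Hence $N-c\Theta$ is torsion on that curve, and therefore on the generic fiber of $\pi$. All fibers of $\pi$ are integral, so $N-c\Theta$ comes from $\Pic(B)_\bQ$.
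\end{proof}

\begin{lem}\label{lem:KS}
The Kodaira--Spencer map $F\to H^1(\cT_{J^1_f})$ is surjective.
\end{lem}
\begin{proof}
Let $\{Y_t\}$ be the Kuranishi family of $J^1_f$. All line bundles extend to it. By \eqref{eq:R} and \eqref{eq:theta},
\[
H^1(\cO(H_i))=0,\qquad H^1(\cO(\Theta))=H^1(\omega_{V_f})=0,\qquad H^1(\cO_{V_f}(1,0,0))=0.
\]
So $\pi$ extends to maps $Y_t\to B$, the divisor $\Theta$ extends to divisors $\Theta_t$, and the double cover $\Theta\to\bP^1\times B$ extends to $\Theta_t$. Thus $\Theta_t=V_{f_t}$ for a holomorphic family of good forms $f_t$.

A general fiber of $Y_t\to B$ is an abelian surface principally polarized by the corresponding fiber of $\Theta_t$. It is therefore canonically $\Pic^1$ of that curve. This gives a family of birational maps $J^1_{f_t}\dashrightarrow Y_t$. They are isomorphisms in codimension one, since both sides have trivial canonical bundle. They match the ample divisors $\Theta+m(H_1+H_2)$ for $m\gg0$, so they are isomorphisms. Hence the Kuranishi family is pulled back from $F$.
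\end{proof}

For $f=\sum a_iu_i^2\in D$ put $s_{ij}=a_i-a_j$. For each $i$, the three sextics $s_{ij}$ with $j\neq i$ are coordinates on $D$. Let $D^\circ\subset D$ be the dense open set of good forms for which each $\prod_{j\neq i}s_{ij}$ has eighteen distinct roots. Let $C_i$ be the hyperelliptic curve of genus eight branched at these roots.

\begin{lem}\label{lem:H3}
For $f\in D^\circ$ there is an isomorphism of rational Hodge structures
\[
H^3(J^1_f)\cong\bigoplus_{i=1}^4H^1(C_i)(-1).
\]
\end{lem}
\begin{proof}
The quotient $V_f/\tau_4$ is the quadric surface bundle $w^2=\sum_{j\leq3}s_{j4}u_j^2$ over $\bP^1$. Its rulings are parametrized by $C_4$, so $H^3(V_f/\tau_4)=H^1(C_4)(-1)$. The reflections $\tau_j$ with $j\leq3$ exchange the rulings and act on this space by $-1$. The same holds for the other indices. Thus $H^3(V_f)$ contains the four summands, in distinct eigenspaces.

The fibers of $p$ are irreducible, so all summands of $Rp_*\bQ$ in the decomposition theorem have full support. Hence $H^3(V_f)=IH^2(B,R^1p_*\bQ)$. Over the locus of smooth curves $R^1p_*\bQ=R^1\pi_*\bQ$, so this Hodge structure is also a summand of $H^3(J^1_f)$. It remains to prove $h^{2,1}(J^1_f)\leq32$, and for this we may take $f$ general in $F$.

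The $\bG_m\times\mathrm{SL}_2^3$-orbit of $f$ has dimension ten, because $J^1_f$ has no vector fields. So Lemma \ref{lem:KS} gives $h^{3,1}\leq53$. The map $B\to\bP^6$ defined by $f$ is transverse to the stratification by root multiplicities. The rational fibers of $p$ therefore correspond to sextics with two double and two simple roots. The closure of this stratum is the birational image of $\bP^2\times\bP^2$ under $(g,h)\mapsto g^2h$, and has degree $24$. Hence there are $24\cdot c_1(\cO_B(2))^2=192$ such fibers.

A compactified Jacobian has Euler number $1$ if the curve is rational and nodal, and $0$ if its geometric genus is positive \cite{Bea99}. So $e(J^1_f)=192$. On a Calabi--Yau fourfold, Riemann--Roch gives
\[
e=6(8+h^{1,1}+h^{3,1}-h^{2,1}).
\]
By Lemma \ref{lem:Pic} we conclude that $h^{2,1}\leq8+3+53-32=32$.
\end{proof}

\subsection{A special form}
Fix a general point $b_*\in B$ and a binary cubic $g$ with distinct roots. Let $f_*$ be general among the diagonal forms with value $g^2$ at a fixed lift of $b_*$ to $\bC^4$.

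\begin{lem}\label{lem:special}
The family $\{J^0_f\}_{f\in D}$ is smooth near $f_*$. The family $\{J^1_f\}_{f\in D}$ is flat near $f_*$, and $J^1_{f_*}$ is irreducible, normal, singular and not uniruled.
\end{lem}
\begin{proof}
Diagonal forms are linear functions on the plane $\sum u_i^2=0$ with coordinates $u_i^2$. The map from $B$ to this plane is \'etale at $b_*$, and its fiber is the orbit of $b_*$ under the $\tau_i$. Off this orbit the value of $f_*$ is unconstrained. As in Lemma \ref{lem:CY}, the curves there are integral and both $J^d_{f_*}$ are smooth.

The curve over $b_*$ consists of two smooth rational curves $\ell_1,\ell_2$ meeting at three nodes. Let $t_1,t_2,t_3$ be the smoothing parameters of the nodes, regarded as functions near $b_*$. Their differentials are the derivatives of $f_*$ along $B$ at the roots of $g$. By generality, any two of them are independent. Consider a sheaf which fails to be invertible exactly at a set $\Sigma$ of nodes. Up to a smooth factor, the stack of sheaves has at this point the formal model
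\begin{equation}\label{eq:model}
\{\xi_i\eta_i=t_i(b)\ \text{ for } i\in\Sigma\}
\end{equation}
by \cite[Section A]{FGS} and \cite{CKV}. The same description holds as $f$ varies, and shows flatness over $D\times B$. The model is smooth if $|\Sigma|\leq2$. If $|\Sigma|=3$, it is an ordinary double point of dimension five, and the sheaf is a direct sum of sheaves on $\ell_1$ and $\ell_2$.

For $\chi=-1$ all semistable sheaves are stable, so $|\Sigma|\leq2$. This proves the first assertion.

For $\chi=0$ the stack is normal and flat over $B$, with irreducible general fiber. So its quotient $J^1_{f_*}$ is normal and irreducible. The polystable sheaf $\cO_{\ell_1}(-1)\oplus\cO_{\ell_2}(-1)$ has $|\Sigma|=3$ and no locally trivial deformations. By Luna's slice theorem, as in \cite{CKV}, the space $J^1_{f_*}$ at this point is formally the quotient of \eqref{eq:model} by $\bG_m$, acting with weight $1$ on the $\xi_i$ and $-1$ on the $\eta_i$. This is a hypersurface in the cone over $\bP^2\times\bP^2\subset\bP^8$. Its embedding dimension is at least eight, so it is singular.

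Finally, $E\mapsto E^{\otimes2}\otimes\omega_C^{-1}$ is a generically finite rational map from $J^1_{f_*}$ onto the Calabi--Yau manifold $J^0_{f_*}$. Hence $J^1_{f_*}$ is not uniruled.
\end{proof}

\begin{lem}\label{lem:nolimit}
Let $t\mapsto f_t$ be a holomorphic map from a disk to $D$, with $f_0=f_*$ and $f_t$ good for $t\neq0$. There is no smooth projective family $\cY$ over the disk with $Y_t\cong J^1_{f_t}$ for all but countably many $t$.
\end{lem}
\begin{proof}
Let $\cJ$ be the total space of the family $J^1_{f_t}$. It is normal by Lemma \ref{lem:special}. The determinant of cohomology descends to $\cJ$, since every stable summand of a polystable sheaf has $\chi=0$. It extends $\Theta$ to a Cartier divisor supported where $h^0\neq0$.

On $\ell_1\cup\ell_2$ the sheaves $I_c^\vee$ are stable. Conversely, a nonzero section of a semistable sheaf with $\chi=0$ cannot vanish on a component, since it would generate a subsheaf with $\chi=1$. Its cokernel thus has length one, and the sheaf is some $I_c^\vee$. So on $J^1_{f_*}$ too, the support of $\Theta$ is the image of the Abel map.

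Put $H_0=\Theta+H_1+H_2$. By \eqref{eq:theta} and specialization, its pullback to $V_{f_*}$ is numerically $\cO(1,0,0)$. Hence $H_0$ is nef on $\Theta$, and so $H_0,H_1,H_2$ are nef on $J^1_{f_*}$. For $t\neq0$, Lemma \ref{lem:Pic} and restriction to $\Theta$ show that an ample class on $J^1_{f_t}$ is a combination of $H_0,H_1,H_2$ with positive coefficients. This stays true after subtracting a small multiple of a polarization of $\cJ$. Therefore every ample class on $J^1_{f_t}$ specializes to an ample class on $J^1_{f_*}$.

Suppose that $\cY$ exists. The relative Hilbert scheme has countably many components, each proper over the disk. So after a finite base change and shrinking, there is a bimeromorphic map $\cJ\dashrightarrow\cY$ which is an isomorphism for $t\neq0$. We now argue as in \cite{MM}, over the ring of convergent power series. An exceptional divisor over the regular scheme $\cY$ is ruled, so $J^1_{f_*}$ is not contracted. Both central fibers are irreducible, so the map is an isomorphism in codimension one. By the previous paragraph it identifies two relatively ample line bundles. It is therefore an isomorphism, although $J^1_{f_*}$ is singular.
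\end{proof}

\subsection{Free quotients and a generic Torelli theorem}
Let $m\geq3$, and let $Z=Z_1\times\dots\times Z_m$ be a product of K3 covers of Enriques surfaces. Let the $k$-th generator of $G=(\bZ/2)^m$ act on $Z_k$ by the covering involution, and on $J^d_f$ by $\tau_{\min(k,3)}$. For $f\in D$ put
\[
X_{f,Z}=(J^0_f\times Z)/G,\qquad X'_{f,Z}=(J^1_f\times Z)/G.
\]
The actions are free. The two-forms of the $Z_k$ transform by a basis $\epsilon_1,\dots,\epsilon_m$ of the characters of $G$. For good $f$, the volume form of $J^d_f$ transforms by $\epsilon_1\cdots\epsilon_m$. The only invariant holomorphic forms therefore have degree zero or top degree. Both quotients are thus Calabi--Yau manifolds of dimension $2m+4$. They are derived-equivalent, because the external product of the kernel of Lemma \ref{lem:CY} with $\cO_{\Delta_Z}$ is $G$-linearized and descends \cite{Plo}.

\begin{lem}\label{lem:Torelli}
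Let $f\in D$ be very general and $f'\in D^\circ$. If $X'_{f,Z}$ and $X'_{f',Z'}$ are derived-equivalent, then $J^1_f\cong J^1_{f'}$.
\end{lem}
\begin{proof}
Let $C_i$ and $C'_i$ be the curves attached to $f$ and $f'$. Let $\mathfrak h$ be the Lie algebra of the Hodge group of the sum of all $H^1(C_i)$, $H^1(C'_i)$, $H^2(Z_k)$ and $H^2(Z'_k)$. An equivalence induces an isomorphism of odd rational cohomology preserving the grading by $p-q$ \cite[Section 5.2]{Huy}. By Lemma \ref{lem:H3}, duality and the K\"unneth formula, both sides are $\mathfrak h$-modules, and this isomorphism is $\mathfrak h$-linear.

Each $C_i$ is a very general hyperelliptic curve. Its Hodge group is $\mathrm{Sp}_{16}$, since the hyperelliptic monodromy is Zariski dense \cite{ACa}. So the reductive algebra $\mathfrak h$ has a simple ideal $\mathfrak s$ mapping isomorphically onto $\mathfrak{sp}(H^1(C_i))$. The second cohomology of each K3 surface splits into pieces of dimensions $10$ and $12$, so $\mathfrak s$ acts trivially on it. Every character of $G$ occurs in $H^*(Z)$, so $\mathfrak s$ acts nontrivially on $H^{\mathrm{odd}}(X'_{f,Z})$. It therefore acts nontrivially on some $H^1(C'_j)$.

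By dimension, $\mathfrak s$ maps onto $\mathfrak{sp}(H^1(C'_j))$. Hence $\mathfrak h$ acts on both $H^1(C_i)$ and $H^1(C'_j)$ through the standard representation of $\mathfrak s$, and the two Jacobians are isogenous. By \cite[Theorem 1.1]{NP}, a very general hyperelliptic Jacobian of genus at least four is not isogenous to the Jacobian of a different smooth curve. Thus $C_i\cong C'_j$.

Let $\Lambda_{ij}\subset\bP^1$ be the set of roots of $s_{ij}$, and put $\Lambda_i=\bigcup_{j\neq i}\Lambda_{ij}$. We claim that if six-point subsets $T\subset\Lambda_i$ and $T'\subset\Lambda_j$ with $i\neq j$ are projectively equivalent, then $T=T'=\Lambda_{ij}$.

Take $(i,j)=(1,2)$. As $f$ is very general, the equivalence persists under analytic continuation in $f$. Keep $s_{12}$ and $s_{24}$ fixed, and replace $s_{23}$ by $\mu s_{23}$. Then $\Lambda_2$, $\Lambda_{12}$ and $\Lambda_{14}$ do not move, so the cross-ratios of $T$ are constant. Meanwhile $\Lambda_{13}$ moves in the general pencil $s_{12}+\mu s_{23}$, which has simple branching and full symmetric monodromy. If $1\leq|T\cap\Lambda_{13}|\leq3$, then three points of $T$ are fixed and another moves. If $|T\cap\Lambda_{13}|\geq4$, we can make exactly two of these points collide. Either way a cross-ratio changes. So $T$ misses $\Lambda_{13}$, and likewise $\Lambda_{14}$. The claim follows by symmetry.

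In particular the $C_i$ are pairwise nonisomorphic. After permuting the coordinates $u_i$ in $f'$, we find $\gamma_i\in\mathrm{PGL}_2$ with $\gamma_i(\Lambda'_i)=\Lambda_i$. The claim gives $\gamma_i(\Lambda'_{ij})=\gamma_j(\Lambda'_{ij})=\Lambda_{ij}$. A general set of six points has trivial stabilizer, so the $\gamma_i$ coincide. After a change of coordinate on $\bP^1$, we have $s'_{ij}=c_{ij}s_{ij}$. The relations $s_{ij}+s_{jk}+s_{ki}=0$ force all $c_{ij}$ to be equal. Thus $f'$ is a multiple of $f$.
\end{proof}

\subsection{The special fiber}
By Lemma \ref{lem:special}, the manifolds $X_0=X_{f,Z}$ for $f\in D^\circ$ and $X_1=X_{f_*,Z}$ are fibers of a smooth projective family over an open subset of $D$. With $X'_0=X'_{f,Z}$, Theorem \ref{thm:B} follows from the next statement.

\begin{thm}\label{thm:special}
The Calabi--Yau manifold $X_{f_*,Z}$ is not derived-equivalent to any smooth projective variety deformation equivalent to $X'_{f,Z}$, where $f\in D^\circ$.
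\end{thm}
\begin{proof}
Call the manifolds $X'_{f',Z'}$ with $f'\in D^\circ$ \emph{standard}. We have
\[
H^1(\cT_{X'_{f',Z'}})=H^1(\cT_{J^1_{f'}})^G\oplus\bigoplus_kH^1(\cT_{Z'_k})^G.
\]
Taking invariants in Lemma \ref{lem:KS}, we see that varying $f'$ in $D$ and the Enriques surfaces in versal families gives a versal family.

Let $Y$ be any Calabi--Yau manifold of dimension $2m+4$. Consider a smooth projective family over a smooth irreducible base which is versal at a point with fiber $Y$. One exists by \cite[Section 2]{Mor}. The points with standard fiber form a countable union of constructible sets. Hence the general fiber is standard if and only if the standard fibers are dense in a small Kuranishi space of $Y$. This property depends only on $Y$. By openness of versality, it is locally constant in families. It holds for standard manifolds, and so for every $Y$ deformation equivalent to them.

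Suppose that such a $Y$ is derived-equivalent to $X_{f_*,Z}$. Let $S$ be the product of a neighborhood of $f_*$ in $D$ with smooth irreducible bases of versal families of the $m$ Enriques surfaces. Let $s$ be the point $(f_*,Z)$, and write $(f_t,Z_t)$ for the data at $t\in S$. By Theorem \ref{thm:A}(3), after passing to a connected \'etale neighborhood of $s$, there is a smooth projective family $Y_S$ with $Y_s=Y$ and a relative equivalence with the family $\{X_{f_t,Z_t}\}$.

At points with $f_t\in D^\circ$, the family $\{X'_{f_t,Z_t}\}$ is versal. Two applications of Theorem \ref{thm:A}(3) show that $Y_S$ is versal there. So its general fiber is standard, and is derived-equivalent to $X'_{f_t,Z_t}$. By Lemma \ref{lem:Torelli}, for very general $t$ the universal cover of $Y_t$ is the product of $J^1_{f_t}$ with K3 surfaces.

Choose a small disk in $S$ centered at $s$, all but countably many of whose points are very general, and such that $f_t$ is good away from the center. The universal covers of the $Y_t$ form a smooth projective family over it. By \cite{Bea83}, the central fiber is a product of simply connected Calabi--Yau manifolds and irreducible symplectic manifolds, and such a decomposition is unique. The factors have $H^1(\cO)=0$, so every small deformation of the product is a product of deformations. After shrinking the disk, the family is thus a product of smooth projective families with fibers of these two types.

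The fourfold $J^1_{f_t}$ is a simply connected Calabi--Yau manifold. By uniqueness, exactly one of these families has relative dimension four, and its fiber is $J^1_{f_t}$ for all but countably many $t$. This contradicts Lemma \ref{lem:nolimit}.
\end{proof}

\end{document}
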